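\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\tT{\widetilde{\mathcal T}}
\newcommand\vp{\mathbf p}
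\newcommand\pmin{p_{\min}}
\newcommand\pmax{p_{\max}}
\newcommand\eps{\varepsilon}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\ind[1]{\mathbf 1\{#1\}}
\newcommand\step[1]{\par\smallskip\noindent\emph{#1}}

\begin{document}

\title[Distinct fringe trees in tries]
{Central limit theorems for the number of distinct fringe trees in tries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merging the equal fringe trees of a trie produces its minimal DAG, which is
also the minimal automaton accepting its leaves. We prove that the size $D_n$
of this DAG, for $n$ independent strings from any memoryless source, is
asymptotically normal, with all moments and with a polynomial rate. The mean
is of order $n/\log n$. The variance breaks the dichotomy between periodic and
aperiodic sources that governs additive functionals. For periodic sources it is
of order $n/\log n$ for some $n$ and less than $n^{1-c}$ for others. For
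aperiodic sources, $n^{-1}(\log n)^{3/2}\Var D_n$ converges, to an explicit
constant, if and only if a Diophantine condition holds. The condition holds for
almost every source with at least three letters, and for no binary source.
\end{abstract}

\maketitle

\section{Introduction}

We study the fringe trees of a trie built from $n$ independent infinite
strings, whose letters are i.i.d.\ with distribution $\vp=(p_a)$ on a finite
alphabet $\cA$. (Section~\ref{Sprel} contains the definitions.) Our question is
how many \emph{different} fringe trees there are. This number, $D_n$, is the
size of the trie when each repeated subtree is stored only once, that is, the
number of nodes of its minimal DAG. It is also the number of states of the
minimal automaton, without a dead state, that accepts the $n$ shortest
distinguishing prefixes of the strings.

Janson \cite{J} proved that the number of fringe trees equal to a fixed tree is
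asymptotically normal, as a case of a central limit theorem for additive
functionals. See \cite{JR,FHZ} for earlier limit laws and variances, and
\cite{I,HIJ} for later work on Patricia tries and split trees. The moments of
such functionals obey a dichotomy. They are asymptotically linear in $n$ if the
numbers $\log p_a$ are incommensurable (the \emph{aperiodic} case), and
otherwise they are linear up to a bounded periodic factor. These theorems do
not reach $D_n$. Whether a fringe tree is new depends on all the rest of the
trie, and the fringe trees that decide the matter have about $\log n$ leaves.

For other random trees, the minimal DAG has been studied since Flajolet, Sipala
and Steyaert \cite{FSS} showed that its mean size is asymptotic to
$cn/\sqrt{\log n}$ for simply generated trees; see also \cite{RW}. For binary
search trees the order is $n/\log n$ \cite{FGM,Dev}, and the constant was found
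by Wagner \cite{W}, following Seelbach Benkner and Wagner \cite{SW}. Critical
beta-splitting trees are treated in \cite{BCM}. These works concern first-order
asymptotics. We know of no earlier result on $D_n$ for tries.

Our main result is that $D_n$ is asymptotically normal for every $\vp$
(Theorem~\ref{Tclt}). We also find the mean and analyse the variance, which
behaves quite differently from that of an additive functional. In the periodic
case even the exponent $\log\Var D_n/\log n$ oscillates (Theorem~\ref{Tper}).
In the aperiodic case the natural order is $n/(\log n)^{3/2}$, and we give a
necessary and sufficient condition for the absence of oscillations
(Theorem~\ref{Taper}). It fails for every binary source.

The proof has three parts.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item We show that each string interacts with only polylogarithmically many
others, and that $\Var D_n\ge n^{1/2+c}$. A martingale argument then gives
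normality without any knowledge of the true order of the variance
(Sections~\ref{Sint}--\ref{Sclt}). Bounding second differences by an
interaction graph is an idea of Chatterjee \cite{C}, and our depoissonization
follows the pattern of Penrose and Yukich \cite{PY}.
\item We compare $D_n$ with the number of nodes whose fringe tree has
probability less than $1/n$ (Sections~\ref{Sinfo} and~\ref{Srare}). A cut-off
of this kind underlies the first-order results in \cite{SW,W}. Here it is shown
to be accurate at the level of the variance.
\item The remaining sums are evaluated by renewal theory, as in \cite{Jren,J}.
The new feature is that the renewal measure at distance $y$ is needed on
intervals of length $y^{-1/2}$. We determine exactly when it is equidistributed
on that scale (Section~\ref{Spf} and Appendix~\ref{Aren}).
\end{enumerate}

\section{Preliminaries}\label{Sprel}

\subsection{Notation}
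Throughout, $\ell:=\log n$, and inequalities involving $n$ are claimed for large
$n$. The positive constants $C$ and $c$ may change from line to line. They
depend on $\vp$ and on parameters that have been fixed, but not on $n$. Euler's
constant is $\gamma$, and $\|\cdot\|_r$ is the $L^r$ norm. The standard normal
distribution function and density are $\Phi$ and $\varphi$, and
\[
 g(z):=\Phi(z)\Phi(-z),\qquad \omega(z):=1/(1+z^2).
\]

\subsection{Words and tries}
We assume $|\cA|\ge2$ and $p_a>0$ for all $a$. The extreme letter probabilities
are $\pmin$ and $\pmax$. For a finite word $w$, let $P(w)$ be the product of the
probabilities of its letters. Sums over $w$ include the empty word. Put
\[
 H_j:=\sum_a p_a(-\log p_a)^j,\qquad H:=H_1 .
\]
Let $d$ be the largest positive number with $\log p_a\in d\mathbb Z$ for all
$a$, and let $d:=0$ if there is none. The source is \emph{periodic} if $d>0$.

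A \emph{configuration} $\eta$ is a finite set of infinite strings. Let $N_w$ be
the number of its strings with prefix $w$. The \emph{trie} of $\eta$ is the tree
of words whose internal nodes are the $w$ with $N_w\ge2$, and whose leaves are
the minimal words with $N_w=1$. Let $T^w$ be the trie of the strings with prefix
$w$, after removal of that prefix. If $w$ is a node, then $T^w$ is the
\emph{fringe tree} at $w$. Two tries are equal if they are the same set of
words. For nonempty $\eta$, the number of distinct fringe trees is thus
\begin{equation}
 D(\eta)=1+\#\{T^w:N_w\ge2\}.
\end{equation}
If one node is a proper prefix of another, their fringe trees differ, since
they have different numbers of nodes.

The trie of $n$ independent random strings is $\cT_n$, and $D_n$ is the
corresponding value of $D$. If the number of strings is a Poisson variable $N$
with mean $x$, the trie is denoted by $\tT_x$. For $w$ in a prefix-free set, and
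given the counts $N_w$, the tries $T^w$ are independent copies of $\cT_{N_w}$.
In the Poisson model they are, unconditionally, independent copies of
$\tT_{xP(w)}$.

\subsection{Information}
Let $t$ be a trie with $k$ leaves. Then $\cT_k=t$ exactly when the $k$ strings
begin with the $k$ leaves, in some order. Hence the \emph{information} of $t$ is
\begin{equation}\label{I}
 I(t):=-\log\P(\cT_k=t)=\Lambda(t)-\log k!,
 \qquad \Lambda(t):=-\sum_{w\text{ leaf}}\log P(w).
\end{equation}
It vanishes for $k\le1$. The leaf probabilities sum to at most 1, so the
arithmetic-geometric mean inequality gives
\begin{equation}\label{amgm}
 e^{-I(t)}\le k!\,k^{-k}\le ek\,e^{-k},\qquad k\ge1.
\end{equation}
Similarly, $-\log\P(\tT_x=t)$, evaluated at $t=\tT_x$, equals
$J_x:=x+\Lambda(\tT_x)-N\log x$. We define
\begin{equation}
 \cE(x):=\E J_x,\qquad \cV(x):=\Var J_x,\qquad
 \varrho(x):=\cE'(x)\sqrt{x/\cV(x)} .
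\end{equation}
Thus $\cE(x)$ is the entropy of $\tT_x$.

\subsection{Levels, lines and renewal theory}
Given $x>0$, write $x_w:=xP(w)$. A \emph{level} $\{w:\pmax y<x_w\le y\}$ is
prefix-free, so $x_w$ sums to at most $x$ over it. Summing over levels, we get
\begin{equation}\label{count}
 \#\{w:x_w>y\}\le Cx/y,\qquad \sum_w\min(1,x_w^2)\le Cx.
\end{equation}
In particular, $\cT_k$ and $\tT_k$ have $O(k)$ internal nodes on average. For
$y<x$, the \emph{line at $y$} is the set of minimal words $b$ with $x_b\le y$.
Every infinite string has exactly one prefix on the line, and
$\pmin y<x_b\le y$ there.

Let $U$ be the measure with mass $P(w)$ at $-\log P(w)$ for each $w$. It is the
renewal measure of the random walk whose steps equal $-\log p_a$ with
probability $p_a$, and $\sup_sU([s,s+1])<\infty$. We use the renewal theorem
\cite[Chapter XI]{F}. If $d>0$, then $U(\{jd\})\to d/H$ as $j\to\infty$. If
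$d=0$, then $\int f(s-y)\,U(\mathrm ds)\to H^{-1}\int f$ as $y\to\infty$, for
every directly Riemann integrable $f$. In particular, when $d=0$,
\begin{equation}\label{krt}
 \frac1x\sum_wf(xP(w))\to\frac1H\int_0^\infty f(u)u^{-2}\dd u
 \qquad(x\to\infty)
\end{equation}
if $f$ is bounded and continuous and $f(u)=O(u^{3/2})$ as $u\to0$. For such $f$
and any $d$, the left-hand side is bounded.

\subsection{Martingale inequalities}
Let $G$ be a function of independent variables $X_1,\dots,X_n$. The
Efron--Stein inequality \cite[Theorem 3.1]{BLM} says that
$\Var G\le\sum_j\E(G-G_j)^2$ whenever each $G_j$ is a function of the variables
other than $X_j$. Let $\Delta_jG$ be $G$ minus its value after $X_j$ is replaced
by an independent copy $X_j'$. With $\cF_j:=\sigma(X_1,\dots,X_j)$, the
martingale differences of $G$ are $Z_j=\E(\Delta_jG\mid\cF_j)$. Put
$V:=\sum_jZ_j^2$ and $\sigma^2:=\Var G=\E V$. Burkholder's inequality gives
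\begin{equation}\label{burk}
 \|G-\E G\|_r^2\le C_r\|V\|_{r/2}\le C_r\sum_j\|\Delta_jG\|_r^2,\qquad r\ge2 .
\end{equation}
For nonnegative $Y_i$ and any filtration $(\mathcal G_i)$, the dual form of
Doob's inequality states that
\begin{equation}\label{dual}
 \Bigl\|\sum_i\E(Y_i\mid\mathcal G_i)\Bigr\|_r\le C_r\Bigl\|\sum_iY_i\Bigr\|_r,
 \qquad r\ge1.
\end{equation}
For both, see \cite{B}. Finally, Heyde and Brown \cite{HB} proved that
\begin{equation}\label{hb}
 \sup_u\bigl|\P(G-\E G\le\sigma u)-\Phi(u)\bigr|
 \le C\sigma^{-4/5}\Bigl(\sum_j\E Z_j^4+\Var V\Bigr)^{1/5}.
\end{equation}

\section{Main results}\label{Smain}

The first theorem needs no assumption on the source.

\begin{theorem}\label{Tclt}
For every $\vp$ there are $c,C>0$ such that, for large $n$,
\begin{equation}\label{vbounds}
 n^{1/2+c}\le\Var D_n\le C\frac n{\log n}
\end{equation}
and
\begin{equation}\label{be}
 \sup_u\Bigl|\P\Bigl(\frac{D_n-\E D_n}{\sqrt{\Var D_n}}\le u\Bigr)-\Phi(u)\Bigr|
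 \le n^{-c}.
\end{equation}
Moreover, all moments of $(D_n-\E D_n)/\sqrt{\Var D_n}$ converge to those of
$N(0,1)$.
\end{theorem}

For aperiodic sources we need two constants:
\begin{align}
 h&:=1+\gamma+\frac{H_2}{2H},\\
 v&:=\gamma^2+2\gamma+\frac{\pi^2}6+\frac H2+\frac{3\gamma H_2+H_3}{3H}
 +2H\sum_w\frac{P(w)^2}{1+P(w)} .\label{v}
\end{align}
They are the mean and the variance, per string, of the information of a large
Poisson trie. We also need the condition
\begin{equation}\label{dio}
 \lim_{\tau\to\infty}\tau^2Q(\tau)=\infty,\qquad\text{where }
 Q(\tau):=\sum_ap_a\bigl(1-\cos(\tau\log p_a)\bigr).
\end{equation}

\begin{theorem}\label{Taper}
Suppose that $d=0$. Then $\E D_n\sim hn/(H\log n)$, and the following hold.
\begin{enumerate}
\item If \eqref{dio} holds, then
\begin{equation}\label{var32}
 \Var D_n\sim\frac1H\sqrt{\frac{hv}\pi}\,\frac n{(\log n)^{3/2}} .
\end{equation}
\item If \eqref{dio} fails, then $n^{-1}(\log n)^{3/2}\Var D_n$ has no limit in
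$[0,\infty]$.
\item Condition \eqref{dio} fails whenever the numbers $\log p_a$ span a space
of dimension at most two over $\mathbb Q$, and thus for every binary source.
If $|\cA|\ge3$, it holds for Lebesgue almost every $\vp$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{Linfo} below, the equation $\cE(x_*)=\log n$ has a unique solution
$x_*=x_*(n)$, and $x_*=\Theta(\log n)$. Put
\begin{equation}\label{z}
 z(x):=\frac{\cE(x)-\log n}{\sqrt{\cV(x)}} .
\end{equation}

\begin{theorem}\label{Tper}
Suppose that $d>0$. Let $\hat x$ be a point of $\{ne^{-jd}:j\in\mathbb Z\}$ that
minimizes $|\log(\hat x/x_*)|$, and let $\hat z:=z(\hat x)$. Then
\begin{align}
 \E D_n&=\frac{dn}{H\hat x}\Bigl(\frac1{e^d-1}+\Phi(\hat z)+o(1)\Bigr),
 \label{perE}\\
 \Var D_n&=\frac{dn}{H\hat x}
 \Bigl(g(\hat z)-\frac dH\varrho(\hat x)^2\varphi(\hat z)^2+o(1)\Bigr).
 \label{perV}
\end{align}
For every $\eps>0$ there is $c>0$ such that $\Var D_n\le n^{1-c}$ for all large
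$n$ with $|\log(\hat x/x_*)|\ge\eps$. Furthermore,
\begin{equation}\label{expo}
 \frac12<\liminf_{n\to\infty}\frac{\log\Var D_n}{\log n}<1,\qquad
 0<\limsup_{n\to\infty}\frac{\Var D_n}{n/\log n}<\infty .
\end{equation}
\end{theorem}

\begin{remark}
Here is the picture behind these results. A fringe tree tends to be new if its
information exceeds $\log n$, and repeated otherwise. The outcome at $w$ is
uncertain only if $nP(w)=x_*+O(\sqrt{x_*})$. If the numbers $\log P(w)$ are
evenly spread, there are about $n/(\log n)^{3/2}$ such words. For a periodic
source there are either about $n/\log n$ or none. For a binary aperiodic source,
the words that carry most of the probability give only $O(\sqrt{\log n})$ values
of $\log P(w)$ per unit interval, which is just too few. Diophantine properties
of $\vp$ are known to govern \emph{error terms} for tries \cite{FRV}; here they
govern the leading term. Lemma~\ref{Lformula} gives a formula valid for all
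$\vp$.
\end{remark}

\begin{example}
For $\vp=(\frac12,\frac12)$ we have $d=H=\log2$, so
$\E D_n\sim(1+\Phi(\hat z))\,n/\hat x$. Thus $x_*\E D_n/n$ is asymptotically a
sawtooth between 1 and 2, and the variance is of order $n/\log n$ only at the
jumps. A similar sawtooth is known for the size of binary decision diagrams of
random Boolean functions \cite{Weg,GPS}. The sources $(\frac13,\frac23)$ and
$(\frac12,\frac13,\frac16)$ are aperiodic, but \eqref{var32} fails for both.
\end{example}

\begin{problem}
For periodic sources and $n$ away from the jumps, we only locate the exponent
$\log\Var D_n/\log n$ strictly between $\frac12$ and $1$. Is it asymptotic to a
continuous periodic function of $\log(n/\log n)$?
\end{problem}

\section{The information of a Poisson trie}\label{Sinfo}

\begin{lemma}\label{Linfo}
\leavevmode
\begin{enumerate}
\item $\cE(0+)=0$, and $\cE(x)\ge x$ and $\cE'(x)\ge\gamma$ for all $x>0$. For
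$x\ge1$ we have $\cE'(x)\le C$ and $\gamma^2x\le\cV(x)\le Cx$. The correlation
of $J_x$ and $N$ is $\varrho(x)$.
\item For $x\ge1$ and $u\ge0$,
\begin{equation}\label{tail}
 \P\bigl(|I(\tT_x)-\cE(x)|\ge u\bigr)\le Ce^{-c\min(u^2/x,\,u)} .
\end{equation}
\item If $x\to\infty$ along a sequence on which $\varrho(x)\to\varrho$, then
\[
 \Bigl(\frac{I(\tT_x)-\cE(x)}{\sqrt{\cV(x)}},\ \frac{N-x}{\sqrt x}\Bigr)
\]
converges in distribution to a pair of standard normal variables with
correlation $\varrho$.
\item If $d=0$, then $\cE'(x)\to h$ and $\cV(x)/x\to v$ as $x\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: An exponential moment.}
Insert the strings one at a time. The $i$th creates a leaf at some depth
$\vartheta_i$, and moves at most one old leaf down, by at most $\vartheta_i$
steps. Hence $\Lambda(\cT_k)\le C\sum_{i\le k}\vartheta_i$. Given the earlier
strings, $\vartheta_i>j$ has probability at most $i\pmax^j$, so the conditional
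mean of $\pmax^{-\vartheta_i/2}$ is at most $C\sqrt i$. Therefore
$\E e^{c\Lambda(\cT_k)}\le C^k\sqrt{k!}$. It follows that $J_x$ has all moments,
and that $\E e^{c|J_x|}\le C$ for $\pmin\le x\le1$.

\step{Step 2: The mean.}
We have $\Lambda=\sum_w\ind{N_w\ge2}\sum_aN_{wa}\log(1/p_a)$, and so
\begin{equation}\label{E1}
 \cE(x)=x-x\log x+H\sum_wx_w(1-e^{-x_w}).
\end{equation}
In particular $\cE(0+)=0$. Let
\[
 \kappa(x):=\int_0^x(1-e^{-u})\frac{\mathrm du}u
 =\log x+\gamma+\int_x^\infty e^{-u}\frac{\mathrm du}u .
\]
Subtracting the telescoping identity
$x\kappa(x)=\sum_wx_w\sum_ap_a\bigl(\kappa(x_w)-\kappa(p_ax_w)\bigr)$
from \eqref{E1} gives
\begin{equation}\label{E2}
 \cE(x)=x+x\bigl(\kappa(x)-\log x\bigr)+\sum_wf(x_w),
\end{equation}
where
\[
 f(x):=x\sum_ap_a\int_{p_a}^1(e^{-sx}-e^{-x})\frac{\mathrm ds}s\ge0 .
\]
Thus $\cE(x)\ge(1+\gamma)x$. The function $f$ is $O(x^2)$ at 0 and decays
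exponentially, and Frullani's integral gives $\int f(x)x^{-2}\dd x=H_2/2$.
Differentiation of \eqref{E1} yields
\[
 \cE'(x)=\frac{\cE(x)}x-1+\frac Hx\sum_wx_w^2e^{-x_w}.
\]
Hence $\cE'\ge\gamma$, and $\cE'\le C$ on $[1,\infty)$. If $d=0$, then
$\cE'(x)\to h$ by \eqref{E2} and \eqref{krt}. Differentiating the Poisson
weights gives $\Cov(\Lambda,N)=x\frac{\mathrm d}{\mathrm dx}\E\Lambda$, and thus
$\Cov(J_x,N)=x\cE'(x)$. This identifies $\varrho$, and the Cauchy--Schwarz
inequality gives $\cV(x)\ge\gamma^2x$.

\step{Step 3: Tails.}
Let $J^w$ be the copy of $J_{x_w}$ formed from the strings with prefix $w$. Let
$R_w:=\log p_a$ if $N_w=N_{wa}=1$ for a letter $a$, and $R_w:=0$ if $N_w\ne1$.
The definition of $J$ gives
\begin{equation}\label{rec}
 J^w=\sum_aJ^{wa}+R_w .
\end{equation}
Hence, if $b$ runs through the line at $y<x$,
\begin{equation}\label{dec}
 J_x=\sum_bJ^b+\sum_{w:\,x_w>y}R_w .
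\end{equation}
Take $y=1$. The first sum has $O(x)$ independent terms, and Bernstein's
inequality applies to it by Step~1. Split the second sum into the levels
$\pmax^{-j}<x_w\le\pmax^{-j-1}$, $j\ge0$. Level $j$ has at most $x\pmax^j$
terms, which are bounded and independent. By Hoeffding's inequality its centred
sum has sub-Gaussian norm $O((x\pmax^j)^{1/2})$, and these norms add up to
$O(\sqrt x)$. So \eqref{tail} holds with $J_x$ in place of $I(\tT_x)$, and
$\cV(x)\le Cx$. This completes (i).

Let $\pi_k:=\P(N=k)$. Then $J_x-I(\tT_x)=-\log\pi_N\ge0$. The Cauchy--Schwarz
inequality, with weights $1+(k-x)^2/x$, gives
\begin{equation}\label{piN}
 \E e^{(J_x-I(\tT_x))/2}=\sum_k\pi_k^{1/2}\le Cx^{1/4}.
\end{equation}
This proves \eqref{tail} for $u\ge\sqrt x$, and it is trivial for smaller $u$.

\step{Step 4: Normality.}
Take $y=\sqrt x$ in \eqref{dec}. The second sum tends to 0 in $L^2$, because
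$|R_w|\le C\ind{N_w=1}$. The pairs $(J^b,N_b)$ are independent. By Step~3 their
fourth central moments are $O(x_b^2)$, and $\sum_bx_b^2\le x^{3/2}$. Lyapunov's
theorem and \eqref{piN} prove (iii).

\step{Step 5: The constant $v$.}
Let $R$ be $R_w$ for the empty word. By \eqref{rec},
$\cV(x)-\sum_a\cV(p_ax)=2\Cov(J_x,R)-\Var R$. Since $J_x=x-\log x$ when $N=1$,
this equals
\[
 f_1(x):=2Hxe^{-x}\bigl(\cE(x)-x+\log x\bigr)-H_2xe^{-x}+H^2x^2e^{-2x}.
\]
Let $f_2(x):=xe^{-x}\log^2x$. Separating the cases $N\le1$ and $N\ge2$ shows
that $\cV(x)-f_2(x)=O(x^2\log^2x)$ as $x\to0$. Hence
\[
 \cV(x)-f_2(x)=\sum_wf_3(x_w),\qquad
 f_3(x):=f_1(x)+\sum_af_2(p_ax)-f_2(x),
\]
and \eqref{krt} applies to $f_3$ when $d=0$. For $u>0$,
\begin{multline*}
 \int_0^\infty f_3(x)x^{u-2}\dd x
 =2H\Gamma'(u)-H_2\Gamma(u)+\Bigl(\sum_ap_a^{1-u}-1\Bigr)\Gamma''(u)\\
 +H^22^{-u-1}\Gamma(u+1)+2H\int_0^\infty e^{-x}\bigl(\cE(x)-x\bigr)x^{u-1}\dd x .
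\end{multline*}
Let $u\to0$ and use $\Gamma(u)=u^{-1}-\gamma+(\gamma^2/2+\pi^2/12)u+O(u^2)$. The
first three terms together tend to $H(\gamma^2+\pi^2/6)+\gamma H_2+H_3/3$. By
\eqref{E1}, the last integral tends to $\gamma+H\sum_wP(w)^2/(1+P(w))$. The
total is $Hv$.
\end{proof}

\section{Interactions between strings}\label{Sint}

From now on $x_w:=nP(w)$. Fix a large constant $A$. Let $\cL$ be the line at
$A\ell$, and let $\cK:=\{w:x_w>A\ell\}$ be the set of words above it. The
\emph{block} $b\in\cL$ consists of the words and strings with prefix $b$. For a
configuration $\eta$, put
\begin{equation}\label{F}
 \cU_b(\eta):=\{T^w:w\text{ in block }b,\ N_w\ge2\},\qquad
 F(\eta):=1+|\cK|+\Bigl|\bigcup_{b\in\cL}\cU_b(\eta)\Bigr| .
\end{equation}

An event is \emph{negligible} if its probability is $O(n^{-B})$, where $B$ can
be made as large as we wish by increasing $A$. A configuration is \emph{tame} if
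every block contains at most $20A\ell$ of its strings, and no two strings have a
common prefix of length $\lfloor A\ell\rfloor$. A tame configuration has
$O(\ell^2)$ nodes in each block. A sample of fixed size at most $4n$, or of
Poisson size with mean at most $4n$, is tame outside a negligible event. This
follows from Chernoff's bound and the fact that two strings share $j$ initial
letters with probability at most $\pmax^j$.

Every variable below is bounded by a polynomial in $n$, the number of strings,
and the height of the trie of all the strings involved. By H\"older's
inequality, a negligible event therefore contributes $O(n^{-10})$ to any given
moment once $A$ is large. We use this without further comment.

\begin{lemma}\label{LFD}
For a sample of fixed size $m\in[n/2,2n]$, the event $F\ne D$ is negligible.
\end{lemma}

\begin{proof}
Outside a negligible event, $N_w\ge A\ell/4$ for all $w\in\cK$. Then $F=D$
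unless two nodes have the same fringe tree with at least $A\ell/4$ leaves. Such
nodes are incomparable. Given that both have $k$ strings, their fringe trees
agree with probability at most $eke^{-k}$, by \eqref{amgm}. For incomparable
$w,w'$, a union bound gives
\[
 \P(N_w\ge2,\,N_{w'}\ge2)\le C\min(1,x_w^2)\min(1,x_{w'}^2),
\]
and by \eqref{count} these probabilities sum to $O(n^2)$.
\end{proof}

Write $\delta_\xi F(\eta):=F(\eta\cup\{\xi\})-F(\eta)$. Let $X$ and $X'$ be
independent samples of $m$ strings each. Call a configuration \emph{close} if it
arises from $X$ by deleting at most two strings and adding at most two strings
of $X'$.

\begin{lemma}\label{Lint}
Let $n/2\le m\le2n$. Outside a negligible event, there is a symmetric relation
on $X\cup X'$ with the following properties.
\begin{enumerate}
\item Each string is related to at most $C\ell^{14}$ strings.
\item Any two close configurations have values of $F$ within $C\ell^2$ of each
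other.
\item $\delta_\xi\delta_{\xi'}F(\eta)=0$ if $\xi$ and $\xi'$ are unrelated and
the four configurations involved are close.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cS_b$ be the union of $\cU_b(\eta)$ over all close $\eta$. Call a tree $t$
\emph{scarce} if $t\in\cU_b(X)$ for at most four blocks $b$. Relate two strings,
lying in blocks $b$ and $b'$, if $b=b'$ or if $\cS_b\cap\cS_{b'}$ contains a
scarce tree.

A close configuration differs from $X$ in at most four blocks. So a tree that is
not scarce belongs to the union in \eqref{F} for every close configuration. If
$\xi$ and $\xi'$ are unrelated and $t$ is scarce, then $t$ lies outside $\cS_b$
or outside $\cS_{b'}$. In that case one of the two strings has no effect on the
presence of $t$, whether or not the other is added. This proves (iii).

If $X\cup X'$ is tame, then (ii) holds and $|\cS_b|\le C\ell^6$. Thus (i)
follows if we show that, outside a negligible event, every scarce tree belongs
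to at most $\ell^7$ of the sets $\cS_b$.

For this we may let $X$ and $X'$ be independent Poisson samples of mean size
$m$, since conditioning on both sizes being $m$ costs a factor $O(n)$. The
blocks are now independent. Put $\lambda_t:=\sum_b\P(t\in\cU_b(X))$, so that
$\sum_t\lambda_t\le Cn$ by \eqref{count}. There are at most $Cn$ trees with
$\lambda_t\ge\ell^2$, and each is scarce with probability at most
$e^{-c\ell^2}$. It remains to consider the trees with $\lambda_t<\ell^2$.

Let $E$ be the event that block $b$ contains at most $20A\ell$ strings and that
$t\in\cU_b$. Count the ways to delete $i$ strings of $X$ and add $j$ strings of
$X'$, all in block $b$, so that $E$ holds afterwards. By the Mecke formula
\cite[Theorem 4.4]{LP}, the expected number of ways is
\[
 \frac{(mP(b))^i}{i!}\,\E\Bigl[\binom{N_b(X)}j\ind{E\text{ holds for }X}\Bigr]
 \le C\ell^{i+j}\,\P(t\in\cU_b(X)).
\]
Let $K_t$ be the number of blocks $b$ that have $t\in\cS_b$ and contain at most
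$20A\ell$ strings of $X\cup X'$. Summing over $i,j\le2$ and over $b$ gives
$\E K_t\le C\ell^4\lambda_t\le C\ell^6$. Since $K_t$ is a sum of independent
indicators, for $k:=\lceil\ell^7\rceil$ we have
\[
 \P(K_t\ge k)\le(e\E K_t/k)^k\le2^{-k}\E K_t .
\]
The sum of these probabilities over $t$ is at most $Cn\ell^42^{-k}$, which is
negligible.
\end{proof}

Let $X_1,X_2,\dots$ be independent strings, and put
$F_m:=F(\{X_1,\dots,X_m\})$. Let $N$ be an independent Poisson variable with
mean $n$.

\begin{lemma}\label{Ldepo}
We have $\E D_n=\E F_N+O(n^{1/4}\ell^C)$ and
\begin{equation}\label{depo}
 \Var D_n=\Var F_N-\frac1n\Cov(F_N,N)^2+O(n^{3/4}\ell^C).
\end{equation}
\end{lemma}

\begin{proof}
Let $n/2\le m\le2n$. By Lemma~\ref{Lint} and exchangeability,
\begin{equation}\label{second}
 \E\bigl|\delta_{X_1}\delta_{X_2}F(\{X_3,\dots,X_m\})\bigr|\le\ell^C/n .
\end{equation}
Put $\mu:=\E(F_{n+1}-F_n)$, so that $|\mu|\le\ell^C$. By \eqref{second},
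\[
 |\E(F_m-F_n)-\mu(m-n)|\le\ell^C(m-n)^2/n .
\]

Next let $n/2\le k<m\le2n$. Outside a negligible event we have
$|\Delta_i(F_m-F_k)|\le\ell^C$ for each $i$. For $i\le k$, moreover,
$\Delta_i(F_m-F_k)=\sum_{j=k+1}^m\Delta_i(F_j-F_{j-1})$, and each term is a
difference of two variables of the type in \eqref{second}. So
$\E(\Delta_i(F_m-F_k))^2\le(m-k)\ell^C/n$ for $i\le k$. Now \eqref{burk} gives
$\Var(F_m-F_k)\le(m-k)\ell^C$.

Since $\P(N\notin[n/2,2n])\le e^{-cn}$, averaging over $N$ yields
\[
 \|F_N-F_n-\mu(N-n)\|_2\le n^{1/4}\ell^C .
\]
The variables $F_n$ and $N$ are independent, and $\Var F_n\le n\ell^C$ by
\eqref{burk}. Hence $\Var F_N=\Var F_n+\mu^2n+O(n^{3/4}\ell^C)$ and
$\Cov(F_N,N)=\mu n+O(n^{3/4}\ell^C)$. Lemma~\ref{LFD} lets us replace $F_n$ by
$D_n$.
\end{proof}

\section{Proof of the central limit theorem}\label{Sclt}

\begin{lemma}\label{Llower}
$\Var D_n\ge n^{1/2+c}$.
\end{lemma}

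\begin{proof}
Let $k_0:=\lfloor\eps\ell\rfloor$, where $\eps>0$ is so small that
$\cE(k_0)\le\ell/4$, and let $\alpha:=\pmin\eps/5$. A \emph{bucket} is a minimal
word $w$ with $1\le N_w\le k_0$. Let $\cB$ be the $\sigma$-field generated by
the buckets and their sizes $N_w$. Given $\cB$, the fringe trees at the buckets
are independent copies of $\cT_{N_w}$.

\step{Step 1: Many buckets have the same size.}
The line at $k_0/2$ has at least $2n/k_0$ words $b$. Each satisfies
$\pmin k_0/4\le N_b\le k_0$ with probability $1-o(1)$, so with probability
$1-o(1)$ at least half of them do. Such a word has a prefix that is a bucket of
size at least $\pmin k_0/4$, and one bucket serves at most $4/\pmin$ of these
words. Hence, with probability at least $\frac12$, there is
$k\in[\alpha\ell,k_0]$ such that at least $cn/\ell^2$ buckets have size $k$, and
all buckets have depth at most $\ell^2$. Condition on such an outcome of $\cB$,
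and fix $k$.

\step{Step 2: Common and rare trees.}
Call a trie $t$ with $k$ leaves \emph{common} if $I(t)\le\ell/2$, and
\emph{rare} if $I(t)\ge(1+\alpha/4)\ell$. By \eqref{tail},
\[
 \P(I(\cT_k)>\ell/2)\le C\sqrt k\,\P(I(\tT_k)>\ell/2)=o(1).
\]
Let $s:=n^{-1/2+\alpha/4}$. With probability at least $\pmin s$, the second of
$k$ strings shares with the first its shortest prefix of probability at most
$s$. Then two leaves have probability at most $s$. Applying the
arithmetic-geometric mean inequality to the other leaves, we obtain
\[
 e^{-I(\cT_k)}\le k!\,s^2(k-2)^{-(k-2)}\le Ck^3e^{-k}s^2\le n^{-1-\alpha/4}.
\]
So $\cT_k$ is common with probability at least $\frac12$, and rare with
probability at least $\pmin s$.

\step{Step 3: A rare tree increases $D$.}
Let $w$ be a bucket of size $k$ and depth $j$, and put
$\psi_w(t):=\E(D_n\mid\cB,\,T^w=t)$. Let $t$ be common and $t'$ rare. Compare
two tries $T$ and $T'$ that have $t$ and $t'$ at $w$ and agree elsewhere. Let
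$\cO$ be the set of fringe trees at the nodes incomparable with $w$; it is the
same for both tries.

Suppose that $t\in\cO$ and $t'\notin\cO$. The set $\cO$ is closed under taking
fringe trees, so $D(T)\le|\cO|+j$. The $j+1$ fringe trees of $T'$ at $w$ and its
ancestors are distinct, and they lie outside $\cO$ because they contain $t'$.
Hence $D(T')\ge D(T)+1$. In every case $D(T')\ge|\cO|\ge D(T)-C\ell^2$, since
$j\le\ell^2$ and $t$ has at most $1+C\Lambda(t)\le C\ell^2$ nodes.

The event $t\notin\cO$ has conditional probability at most
$(1-n^{-1/2})^{cn/\ell^2-1}$. An occurrence of $t'$ in $\cO$ must lie inside
another bucket. By \eqref{count}, the buckets contain $O(n)$ internal nodes on
average, so $t'\in\cO$ has conditional probability at most
$Cne^{-I(t')}\le Cn^{-\alpha/4}$. Consequently
$\psi_w(t')-\psi_w(t)\ge\frac12$.

By Step~2, $\Var(\psi_w(T^w)\mid\cB)\ge cs$. Projecting $D_n$ on sums of
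functions of the individual buckets, we find
\[
 \Var(D_n\mid\cB)\ge\sum_w\Var(\psi_w(T^w)\mid\cB)\ge c\,n^{1/2+\alpha/4}/\ell^2 .
\]
This holds with probability at least $\frac12$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tclt}]
The upper bound in \eqref{vbounds} is contained in Lemma~\ref{Lformula} below,
and the lower bound is Lemma~\ref{Llower}. Fix $r\ge2$, take $A$ large, and let
$G:=F_n$. By Lemma~\ref{LFD}, it is enough to prove \eqref{be} for $G$ and to
show that $\|G-\E G\|_{2r}=O(\sigma)$, where $\sigma^2:=\Var G\ge n^{1/2+c}$.

For $i\ne j$, the variable $\Delta_i\Delta_jG$ is a signed sum of the four terms
$\delta_\xi\delta_{\xi'}F(X\setminus\{X_i,X_j\})$ with $\xi\in\{X_i,X_i'\}$ and
$\xi'\in\{X_j,X_j'\}$. Hence Lemma~\ref{Lint} gives, for every $j$,
\begin{equation}\label{diffs}
 \bigl\|\max_i|\Delta_iG|\bigr\|_{2r}
 +\Bigl\|\sum_{i\ne j}|\Delta_i\Delta_jG|\Bigr\|_{2r}\le\ell^C .
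\end{equation}
By Doob's maximal inequality, $\|\max_i|Z_i|\|_{2r}\le\ell^C$. We have
$\Delta_jZ_i=0$ for $i<j$, and
\[
 \Delta_jZ_i=\E\bigl(\Delta_j\Delta_iG\bigm|\cF_i\vee\sigma(X_j')\bigr),
 \qquad i>j .
\]
So \eqref{dual} and \eqref{diffs} give $\|\sum_i|\Delta_jZ_i|\|_{2r}\le\ell^C$.
Let $Z_i'$ be the value of $Z_i$ after $X_j$ is replaced by $X_j'$. Then
\[
 |\Delta_jV|\le\max_i(|Z_i|+|Z_i'|)\sum_i|\Delta_jZ_i| ,
\]
and therefore $\|\Delta_jV\|_r\le\ell^C$. Applying \eqref{burk} to $V$, we
obtain
\[
 \|V-\sigma^2\|_r\le\sqrt n\,\ell^C .
\]
The right-hand side of \eqref{hb} is thus at most
$C(n\ell^C/\sigma^4)^{1/5}\le n^{-c}$. Moreover, \eqref{burk} gives
$\|G-\E G\|_{2r}^2\le C\|V\|_r=O(\sigma^2)$. As $r$ is arbitrary, all moments
converge.
\end{proof}

\section{Mean and variance}\label{Srare}

In this section the configuration is a Poisson sample of mean size $n$, so that
$F=F_N$. Write
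\[
 I_w:=I(T^w),\qquad\chi_w:=\ind{I_w>\ell},\qquad
 \Psi:=\sum_{w\notin\cK}\chi_w .
\]
Let $\cW:=\{w:\ell/A\le x_w\le A\ell\}$. By \eqref{count}, $|\cW|=O(n/\ell)$,
and each block contains $O(1)$ words of $\cW$. Call $w$ \emph{small} if
$x_w<\ell/A$. If $A$ is large, then
\begin{equation}\label{small}
 \sum_{w\text{ small}}\P(I_w\ge\ell/2)\le n^{1-c}.
\end{equation}
Indeed, there are $O(n)$ small words with $x_w\ge1$. For them
$\cE(x_w)\le\ell/4$, and \eqref{tail} applies. For $x_w<1$, a comparison of the
Poisson weights for $k\ge2$ gives
$\P(I_w\ge\ell/2)\le ex_w^2\,\P(I(\tT_1)\ge\ell/2)$, and we use \eqref{tail} and
\eqref{count}.

\begin{lemma}\label{Lrare}
For $0\le K\le\ell/2$, both $\Var(F-\Psi)$ and $\E\bigl|F-|\cK|-\Psi\bigr|$ are
at most
\begin{equation}\label{rare}
 C\sum_{w\in\cW}\P(|I_w-\ell|\le K)+C\ell^4ne^{-K}+n^{1-c}.
\end{equation}
\end{lemma}

\begin{proof}
Call an internal node $w\notin\cK$ \emph{bad} if one of the following holds:
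\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $|I_w-\ell|\le K$;
\item $I_w>\ell+K$, and $T^w$ occurs at another node;
\item $I_w<\ell-K$, and $T^w$ occurs in no other block.
\end{enumerate}
By \eqref{small}, the expected number of small nodes of type (a) is at most
$n^{1-c}$.

For (b), condition on $T^w=t$. Another occurrence must be at a node $w'$
incomparable with $w$, and $T^{w'}$ is independent of $T^w$. The probability of
such an occurrence is at most $\sum_{w'}\P(N_{w'}\ge2)e^{-I(t)}\le Ce^{-K}$. So
the expected number of nodes of type (b) is $O(ne^{-K})$.

For (c), assume that the sample is tame. For each $k$, at most $ne^{-K}$ tries
with $k$ leaves have $I(t)<\ell-K$. Hence the blocks contain $O(\ell ne^{-K})$
distinct such trees. Each accounts for $O(\ell)$ nodes of type (c), since these
are incomparable and lie in one block.

Sorting the trees in the union \eqref{F} according to the three ranges of $I$
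now gives the bound on $\E|F-|\cK|-\Psi|$.

For the variance, remove all strings from block $b$. Then $F-\Psi$ decreases by
\[
 \Bigl|\,\cU_b\setminus\bigcup_{b'\ne b}\cU_{b'}\Bigr|
 -\sum_{w\text{ in block }b}\chi_w .
\]
A node that is not bad contributes equally to the two terms. So the difference
is, in absolute value, at most the number $\beta_b$ of bad nodes in the block.
The blocks are independent, and the Efron--Stein inequality gives
$\Var(F-\Psi)\le\sum_b\E\beta_b^2$. Write $\beta_b=\beta_b'+\beta_b''$, where
$\beta_b'$ counts the nodes of type (a) in $\cW$. Then $\beta_b'\le C$, and
$\beta_b''\le C\ell^2$ for a tame sample. Thus
$\beta_b^2\le C\beta_b'+C\ell^2\beta_b''$, and \eqref{rare} follows from the
estimates above.
\end{proof}

Let $q_w:=\E\chi_w$. By \eqref{small}, the small words contribute at most
$n^{1-c}$ to $\E\Psi$. Their total has variance at most $n^{1-c}$ (with a new
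$c$), because the blocks are independent and contain $O(\ell^2)$ nodes each when
the sample is tame.

For $w\in\cW$, put $z_w:=z(x_w)$ and $\zeta_w:=\sqrt\ell\,\log(x_w/x_*)$. By
Lemma~\ref{Linfo}(i), $c|\zeta_w|\le|z_w|\le C|\zeta_w|\le C\sqrt\ell$. Hence
\eqref{tail} gives
\begin{equation}\label{gauss}
 \min(q_w,1-q_w)+\P(|I_w-\ell|\le\ell^{1/4})\le Ce^{-c\zeta_w^2},\qquad w\in\cW .
\end{equation}
The variables $\chi_w$ and $\chi_{w'}$ are independent unless one word is a
prefix of the other. There are $O(n/\ell)$ such pairs of distinct words in
$\cW$. In each pair one word has $|\zeta|\ge c\sqrt\ell$, so the covariance is
$O(n^{-c})$ by \eqref{gauss}. Since also $N-N_w$ is independent of $T^w$, we
obtain
\begin{equation}\label{psi}
\begin{aligned}
 \Var\Psi&=\sum_{w\in\cW}q_w(1-q_w)+O(n^{1-c}),\\
 \Cov(\Psi,N)&=\sum_{w\in\cW}\Cov(\chi_w,N_w)+O(n^{1-c}).
\end{aligned}
\end{equation}

\begin{lemma}\label{Lformula}
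Let $W:=\sum_{w\in\cW}\omega(\zeta_w)$, so that $W=O(n/\ell)$. For every $\vp$,
\begin{align}
 \E D_n&=|\cK|+\sum_{w\in\cW}\Phi(z_w)+o(W)+O(n\ell^{-10}),\label{meanf}\\
 \Var D_n&=\sum_{w\in\cW}g(z_w)
 -\frac1n\Bigl(\sum_{w\in\cW}\sqrt{x_w}\,\varrho(x_w)\varphi(z_w)\Bigr)^2
 +o(W)+O(n\ell^{-10}).\label{varf}
\end{align}
In particular, $\Var D_n=O(n/\ell)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Linfo}(iii), the three quantities
\[
 q_w-\Phi(z_w),\qquad \P(|I_w-\ell|\le\ell^{1/4}),\qquad
 x_w^{-1/2}\Cov(\chi_w,N_w)-\varrho(x_w)\varphi(z_w)
\]
tend to 0, uniformly for $w\in\cW$. (For the last one, note that
$(N_w-x_w)/\sqrt{x_w}$ is bounded in $L^2$.) By \eqref{gauss} and the
Cauchy--Schwarz inequality, they are also $O(e^{-c\zeta_w^2})$. Hence they are
$o(\omega(\zeta_w))$, uniformly, and so is $q_w(1-q_w)-g(z_w)$.

Take $K=\ell^{1/4}$ in Lemma~\ref{Lrare}. The bound \eqref{rare} becomes
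$o(W)+O(n\ell^{-20})$, and \eqref{meanf} follows by Lemma~\ref{Ldepo}. By
\eqref{psi}, $\Var\Psi=O(W+n^{1-c})$. So the Cauchy--Schwarz inequality lets us
replace $F_N$ by $\Psi$ in \eqref{depo}, with an error $o(W)+O(n\ell^{-10})$.
Now insert \eqref{psi}. The sum that is squared in \eqref{varf} is
$O(\sqrt\ell\,W)$, and it differs from $\Cov(\Psi,N)$ by
$o(\sqrt\ell\,W)+O(n^{1-c})$. Since $\ell W=O(n)$, we obtain \eqref{varf}.
\end{proof}

\section{Proofs of Theorems \ref{Taper} and \ref{Tper}}\label{Spf}

Put $y_n:=\log(n/x_*)$. By Lemma~\ref{Linfo}(i), $y_n\sim\ell$ and
$y_{n+1}-y_n=O(1/n)$.

\begin{proof}[Proof of Theorem~\ref{Tper}]
The number of words with $x_w=ne^{-jd}$ is $e^{jd}U(\{jd\})\sim e^{jd}d/H$. So
$(1+o(1))\,dn/(H\hat x)$ words have $x_w=\hat x$, and these belong to $\cW$ if
$A$ is large. The number of words with $x_w>\hat x$ is asymptotically
$1/(e^d-1)$ times as large. Every $w\in\cW$ with $x_w\ne\hat x$ has
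$|z_w|\ge c\sqrt\ell$, and $z_w$ has the sign of $x_w-\hat x$. Thus \eqref{perE}
and \eqref{perV} follow from Lemma~\ref{Lformula}.

Suppose that $|\log(\hat x/x_*)|\ge\eps$. Then $|\cE(x_w)-\ell|\ge2c_1\ell$ for
all $w\in\cW$, with some $c_1=c_1(\eps)\in(0,\frac12)$. Take $K=c_1\ell$ in
Lemma~\ref{Lrare}. By \eqref{tail} and \eqref{psi}, both $\Var(F-\Psi)$ and
$\Var\Psi$ are at most $n^{1-c}$. By \eqref{depo}, so is $\Var D_n$, after
decreasing $c$.

Finally, $|\log(\hat x/x_*)|$ is the distance from $y_n$ to $d\mathbb Z$. It is
at least $d/4$ infinitely often, and it is $O(1/n)$ along a subsequence. Along
that subsequence $\hat z\to0$. Since $d\le H$ and $\varrho\le1$, the bracket in
\eqref{perV} is then at least $\frac14-\frac1{2\pi}+o(1)$. Together with
\eqref{vbounds}, this proves \eqref{expo}.
\end{proof}

In the aperiodic case we magnify the renewal measure around $y$. For Borel sets
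$E\subseteq\mathbb R$, put
\begin{equation}\label{mu}
 \mu_y(E):=H\sqrt y\;U\bigl(y+E/\sqrt y\bigr),\qquad
 M(y):=\int\omega\dd\mu_y .
\end{equation}
Since $U$ is bounded on unit intervals,
\begin{equation}\label{Mtail}
 \int_{|z|>\sqrt y}\omega\dd\mu_y=O(y^{-1/2}),\qquad
 \int_y^{y+1}M(s)\dd s=O(1).
\end{equation}
For $|u|\le\sqrt y$, the measure $\mu_{y+u/\sqrt y}$ is obtained from $\mu_y$ by
a shift by $-u$, a dilation by a factor $1+O(1/y)$, and multiplication by the
same factor.

\begin{proof}[Proof of Theorem~\ref{Taper}]
By Lemma~\ref{Linfo}(iv), $x_*\sim\ell/h$. For fixed $\theta>0$, the renewal
theorem gives $\#\{w:x_w>\theta x_*\}\sim n/(H\theta x_*)$. Letting $\theta$
tend to 1, we see that \eqref{meanf} yields $\E D_n\sim hn/(H\ell)$, and that
$W=o(n/\ell)$. The second term in \eqref{varf} is therefore
$O(\ell W^2/n)=o(W)$.

Let $\beta:=\sqrt{h/v}$. By Lemma~\ref{Linfo}(iv), $z_w=\beta\zeta_w+o(1)$ and
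$1/P(w)=n/x_w\sim hn/\ell$, uniformly for bounded $\zeta_w$. On all of $\cW$ we
have $1/P(w)=O(n/\ell)$ and $g(z_w)\le Ce^{-c\zeta_w^2}$. Since
$\zeta_w=\sqrt\ell\,(y_n+\log P(w))$, it follows that
$W\le Cn\ell^{-3/2}M(y_n)$, and \eqref{varf} becomes
\begin{equation}\label{star}
 \frac{\ell^{3/2}}n\Var D_n=\frac hH\,\Theta(y_n)+o\bigl(1+M(y_n)\bigr),
 \qquad\Theta(y):=\int g(\beta z)\,\mu_y(\mathrm dz).
\end{equation}

We also need the Fourier transform of $g$. If $Y,Y'$ are independent standard
normal variables, then $g(z)=\P(Y\le z<Y')$. As $Y+Y'$ and $Y-Y'$ are
independent,
\begin{equation}\label{ghat}
 \int g(z)e^{\ii\tau z}\dd z
 =e^{-\tau^2/4}\,\frac{\E\sin(\tau|Y|/\sqrt2)}\tau>0 .
\end{equation}
Positivity holds because the density of $|Y|$ is strictly decreasing. The value
at $\tau=0$ is $1/\sqrt\pi$.

\step{Part \textup{(i)}.}
By Lemma~\ref{Lren}, $M$ is bounded and $\mu_y$ converges vaguely to Lebesgue
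measure. Hence $\Theta(y)\to1/(\beta\sqrt\pi)$, and \eqref{star} gives
\eqref{var32}.

\step{Part \textup{(ii)}.}
We have $\Theta\le CM$. Replacing $y$ by the nearest $y_n$ changes $\Theta$ and
$M$ by $o(M)$. So \eqref{Mtail} shows that the left-hand side of \eqref{star}
cannot tend to infinity. Suppose that it has a finite limit. Then, for some
constant $\theta_0$ and as $y\to\infty$ through the reals,
\begin{equation}\label{Gconv}
 \Theta(y)=\theta_0+o(1+M(y)).
\end{equation}
We shall deduce \eqref{dio}.

First we show that $M$ is bounded. For $|u|\le\sqrt y$,
\[
 \Theta(y+u/\sqrt y)\ge c\,\mu_y([u-1,u+1]),\qquad
 M(y+u/\sqrt y)\le C\int\omega(z-u)\,\mu_y(\mathrm dz).
\]
Using \eqref{Mtail}, \eqref{Gconv} and $\omega*\omega\le C\omega$, we find
\[
 M(y)\le C+C\int_{|u|\le\sqrt y}\omega(u)\,\Theta(y+u/\sqrt y)\dd u
 \le C+o(M(y)).
\]
Thus $M(y)=O(1)$.

Let $\mu$ be a vague limit point of $\mu_y$. Then $\mu$ is uniformly bounded on
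unit intervals, and $\int g(\beta(z-u))\,\mu(\mathrm dz)=\theta_0$ for every
$u$. By \eqref{ghat} and Wiener's Tauberian theorem, the translates of
$g(\beta z)$ span a dense subspace of $L^1$. So for every continuous $f$ with
compact support, the bounded function $f*\mu$ equals the constant
$\beta\sqrt\pi\,\theta_0\int f$. Consequently $\mu_y$ converges vaguely to
$\beta\sqrt\pi\,\theta_0$ times Lebesgue measure. This factor must be 1, since
$U([y,y+1])\to1/H$. Lemma~\ref{Lren} now gives \eqref{dio}.

\step{Part \textup{(iii)}.}
Let $\|\cdot\|$ denote distance to the nearest integer. If the span has
dimension at most two, then all $\log p_a$ lie in
$\lambda\mathbb Z+\lambda'\mathbb Z$ for some $\lambda,\lambda'>0$. By
Dirichlet's theorem, $\|j\lambda'/\lambda\|\le1/j$ for infinitely many $j$. For
these $j$ we have $Q(2\pi j/\lambda)=O(j^{-2})$, so \eqref{dio} fails.

Now let $\cA=\{1,\dots,r\}$ with $r\ge3$, and put $\alpha_a:=\log p_a/\log p_1$.
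The map $\vp\mapsto(\alpha_2,\dots,\alpha_r)$ is a diffeomorphism from the open
simplex onto $(0,\infty)^{r-1}$. Since $\sum_jj^{-2(r-1)/3}<\infty$, the
Borel--Cantelli lemma shows that almost every $\vp$ satisfies
$\max_a\|j\alpha_a\|\ge j^{-2/3}$ for all large $j$. If $j$ is the integer
nearest to $\tau\log(1/p_1)/2\pi$, then $\max_a\|j\alpha_a\|\le CQ(\tau)^{1/2}$.
Hence $Q(\tau)\ge c\tau^{-4/3}$ for large $\tau$, and \eqref{dio} holds.
\end{proof}

\appendix

\section{A renewal theorem for short intervals}\label{Aren}

The sufficiency part of the following lemma uses the Fourier approach to renewal
theory, as in Stone \cite{St}. The point is to find the exact condition.

\begin{lemma}\label{Lren}
Let $d=0$. The measures $\mu_y$ in \eqref{mu} converge vaguely to Lebesgue
measure as $y\to\infty$ if and only if \eqref{dio} holds. In that case
$M(y)=O(1)$.
\end{lemma}

\begin{proof}
\emph{Necessity.}
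Suppose that $\tau^2Q(\tau)$ stays bounded along a sequence $\tau\to\infty$.
Write $-\tau\log p_a=2\pi j_a+\theta_a$, with integers $j_a$ and
$\theta_a=O(1/\tau)$. After subtracting $H^{-1}\sum_ap_a\theta_a$ from $\tau$,
we may assume that $\sum_ap_a\theta_a=0$, and still $\theta_a=O(1/\tau)$.

Let $S_m$ be the random walk that defines $U$, and let $y:=\eps\tau^2$. Modulo
$2\pi$, the sequence $\tau S_m$ is a centred random walk with steps $O(1/\tau)$.
The walk $S_m$ passes $y+1$ within $Cy$ steps, and it visits $[y,y+1]$ at most
$C$ times. Kolmogorov's maximal inequality therefore gives
\[
 U\{s\in[y,y+1]:\cos\tau s<0\}\le C\eps ,
\]
with $C$ independent of $\eps$. Apart from its two ends, this set is a union of
intervals of length $\pi\sqrt{\eps/y}$ that fill half of $[y,y+1]$. If $\mu_y$
converged to Lebesgue measure, the $U$-measure of the set would tend to
$1/(2H)$. For small $\eps$ this is a contradiction.

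\step{Sufficiency.}
Assume \eqref{dio}, and let $\phi(\tau):=\E e^{\ii\tau S_1}$, so that
$Q=\operatorname{Re}(1-\phi)$. We first show that, if $1\le T=O(\sqrt y)$, then
\begin{equation}\label{L2}
 \int_1^T|1-\phi(\tau)|^{-2}\dd\tau=o(y).
\end{equation}
Let $E_\delta:=\{\tau\in[1,T]:|1-\phi(\tau)|\le\delta\}$. The function $\sqrt Q$
is even and subadditive, because $2Q(\tau)=\sum_ap_a|1-p_a^{\ii\tau}|^2$. So
$Q(\tau-\tau')\le4\delta$ for $\tau,\tau'\in E_\delta$. By \eqref{dio} and
aperiodicity, $Q(u)\ge c\min(u^2,u^{-2})$. Hence either
$|\tau-\tau'|\ge c/\sqrt\delta$ or $|\tau-\tau'|\le C\sqrt\delta$.

In the second case, all the numbers $p_a^{\ii u}$ with $u$ between $\tau$ and
$\tau'$ are within $C\sqrt\delta$ of 1. If $\delta$ is small, then
$\operatorname{Im}\phi'(u)\ge H/2$ for these $u$, and so
$|\tau-\tau'|\le4\delta/H$. It follows that, for small $\delta$, the set
$E_\delta$ has measure at most $C\delta(1+T\sqrt\delta)$. It is empty for
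$\delta<\delta_0:=\min_{[1,T]}Q$, and $y\delta_0\to\infty$ by \eqref{dio}.
Summing over dyadic $\delta\ge\delta_0$, we bound the integral in \eqref{L2} by
$C(T+\delta_0^{-1}+T\delta_0^{-1/2})=o(y)$.

Now let $f(z)=(2\pi)^{-1}\int\hat f(u)e^{\ii uz}\dd u$, where $\hat f$ is smooth
with compact support. Then
\[
 H^{-1}\int f\dd\mu_y=\int\sqrt y\,f\bigl(\sqrt y\,(s-y)\bigr)\,U(\mathrm ds),
\]
and the function $\sqrt y f(\sqrt y\,s)$ has Fourier transform
$\hat f(\tau/\sqrt y)$. Choose a smooth $\kappa$ with compact support and
$\kappa=1$ on $[-1,1]$. Split the transform into its products with $\kappa$ and
with $1-\kappa$.

The first part converges to $\hat f(0)\kappa$ in the Schwartz space. By the
renewal theorem, its contribution tends to $H^{-1}\int f$. The second part
contributes
\[
 \frac1{2\pi}\int\frac{(1-\kappa(\tau))\,\hat f(\tau/\sqrt y)}{1-\phi(\tau)}\,
 e^{-\ii\tau y}\dd\tau .
\]
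To see this, replace $U$ by $\sum_m\lambda^m\P(S_m\in\cdot)$ and let
$\lambda\uparrow1$; note that $\phi\ne1$ on the support of the numerator. One
integration by parts and \eqref{L2} show that this contribution is $o(1)$. Thus
$\int f\dd\mu_y\to\int f$.

Choosing $f\ge0$ with $f\ge1$ on $[-2,2]$ shows that $\mu_y([-2,2])=O(1)$. By
the shift relation after \eqref{Mtail}, $\mu_y([u-1,u+1])=O(1)$ uniformly for
$|u|\le\sqrt y$, and so $M(y)=O(1)$ by \eqref{Mtail}. Every vague limit point of
$\mu_y$ is therefore a tempered measure that agrees with Lebesgue measure on the
functions $f$ above. These functions are dense in the Schwartz space, which
completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart.
\emph{Concentration Inequalities}. Oxford Univ. Press, 2013.

\bibitem{BCM} A. Brandenberger, B. Chin and E. Mossel.
Extremal subtrees of critical beta-splitting trees. Preprint, 2026.
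arXiv:2609.24973.

\bibitem{B} D. L. Burkholder.
Distribution function inequalities for martingales.
\emph{Ann. Probab.} \textbf{1} (1973), 19--42.

\bibitem{C} S. Chatterjee. A new method of normal approximation.
\emph{Ann. Probab.} \textbf{36} (2008), 1584--1610.

\bibitem{Dev} L. Devroye.
On the richness of the collection of subtrees in random binary search trees.
\emph{Inform. Process. Lett.} \textbf{65} (1998), 195--199.

\bibitem{F} W. Feller.
\emph{An Introduction to Probability Theory and its Applications}, Vol.~II,
2nd ed. Wiley, 1971.

\bibitem{FGM} P. Flajolet, X. Gourdon and C. Mart\'{\i}nez.
Patterns in random binary search trees.
\emph{Random Structures Algorithms} \textbf{11} (1997), 223--244.

\bibitem{FRV} P. Flajolet, M. Roux and B. Vall\'ee.
Digital trees and memoryless sources: from arithmetics to analysis.
\emph{AofA'10}, Discrete Math. Theor. Comput. Sci. Proc., 2010, 233--260.

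\bibitem{FSS} P. Flajolet, P. Sipala and J.-M. Steyaert.
Analytic variations on the common subexpression problem.
\emph{ICALP 1990}, Lecture Notes in Comput. Sci. 443, 220--234.

\bibitem{FHZ} M. Fuchs, H.-K. Hwang and V. Zacharovas.
An analytic approach to the asymptotic variance of trie statistics and related
structures. \emph{Theoret. Comput. Sci.} \textbf{527} (2014), 1--36.

\bibitem{GPS} C. Gr\"opl, H. J. Pr\"omel and A. Srivastav.
Ordered binary decision diagrams and the Shannon effect.
\emph{Discrete Appl. Math.} \textbf{142} (2004), 67--85.

\bibitem{HB} C. C. Heyde and B. M. Brown.
On the departure from normality of a certain class of martingales.
\emph{Ann. Math. Statist.} \textbf{41} (1970), 2161--2165.

\bibitem{HIJ} C. Holmgren, J. Ischebeck and S. Janson.
Fringe subtrees of split trees and fractional split trees. Preprint, 2026.
arXiv:2603.21780.

\bibitem{I} J. Ischebeck.
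Central limit theorems for fringe trees in patricia tries. arXiv:2305.14900.

\bibitem{JR} P. Jacquet and M. R\'egnier.
Normal limiting distribution of the size of tries.
\emph{Performance '87}, North-Holland, 1988, 209--223.

\bibitem{Jren} S. Janson.
Renewal theory in the analysis of tries and strings.
\emph{Theoret. Comput. Sci.} \textbf{416} (2012), 33--54.

\bibitem{J} S. Janson.
Central limit theorems for additive functionals and fringe trees in tries.
\emph{Electron. J. Probab.} \textbf{27} (2022). arXiv:2003.02725.

\bibitem{LP} G. Last and M. Penrose.
\emph{Lectures on the Poisson Process}. Cambridge Univ. Press, 2018.

\bibitem{PY} M. D. Penrose and J. E. Yukich.
Central limit theorems for some graphs in computational geometry.
\emph{Ann. Appl. Probab.} \textbf{11} (2001), 1005--1041.

\bibitem{RW} D. Ralaivaosaona and S. Wagner.
Repeated fringe subtrees in random rooted trees.
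\emph{ANALCO 2015}, SIAM, 78--88.

\bibitem{SW} L. Seelbach Benkner and S. Wagner.
Distinct fringe subtrees in random trees.
\emph{Algorithmica} \textbf{84} (2022). arXiv:2105.04231.

\bibitem{St} C. Stone. On characteristic functions and renewal theory.
\emph{Trans. Amer. Math. Soc.} \textbf{120} (1965), 327--342.

\bibitem{W} S. Wagner.
On the number of distinct fringe subtrees in binary search trees.
\emph{AofA 2024}, LIPIcs 302, Article 13.

\bibitem{Weg} I. Wegener.
The size of reduced OBDDs and optimal read-once branching programs for almost
all Boolean functions.
\emph{IEEE Trans. Comput.} \textbf{43} (1994), 1262--1269.

\end{thebibliography}

\end{document}
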